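\documentclass{article}
\usepackage[a4paper,total={5.1in,8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\HS}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short construction of globally stable cylinders\\
in hyperbolic CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazarovich and Sageev proved that hyperbolic CAT(0) cube complexes, and hence
cubulated hyperbolic groups, have globally stable cylinders. We give a short
proof using different cylinders, which are unions of bounded sets indexed by
pairs of halfspaces.
\end{abstract}

\paragraph{Globally stable cylinders.}
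In a tree, the geodesics from $x$ to $y$ and from $x$ to $z$ coincide until they
branch. In a hyperbolic space they are merely close. To study equations in
hyperbolic groups, Rips and Sela \cite{RS} sought thickenings of geodesics for
which exact coincidence is restored, apart from a bounded number of bounded
errors.

Let $(X,d)$ be a geodesic hyperbolic space. We write $B(x,t)$ for a closed ball,
$N_t(A)=\bigcup_{a\in A}B(a,t)$ for a neighborhood, and
$(y.z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ for the Gromov product. A family of
subsets $C(x,y)\subseteq X$, indexed by $x,y\in X$, is a family of
\emph{$\theta$-cylinders} if every geodesic $[x,y]$ satisfies
$[x,y]\subseteq C(x,y)\subseteq N_\theta([x,y])$. It is \emph{globally
$(k,R)$-stable} if, for all $x,y,z\in X$,
\begin{enumerate}
\item $C(x,y)=C(y,x)$, and
\item the part of the symmetric difference $C(x,y)\,\triangle\,C(x,z)$ that lies
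in $B(x,(y.z)_x)$ can be covered by $k$ balls of radius $R$.
\end{enumerate}
It is \emph{invariant} under a group $G$ of isometries if $gC(x,y)=C(gx,gy)$ for
all $g\in G$. A hyperbolic group \emph{admits globally stable cylinders} if it
acts properly and cocompactly on a geodesic hyperbolic space carrying an invariant
family of this kind, for some $\theta,k,R$.

Rips and Sela constructed such families for $C'(1/8)$ groups and raised the
question of their existence in general. Lazarovich and Sageev \cite{LS} settled
the cubulated case. Petyt, Spriano and Zalloum \cite{PSZ} carried ideas of
\cite{LS} over to more general spaces with walls, and so treated residually finite
hyperbolic groups and curve graphs. For a recent application see \cite{LKM}.

This note gives a new proof of the theorem of Lazarovich and Sageev, with explicit
constants.

\begin{theorem*}
Let $X$ be a CAT(0) cube complex of dimension $n\ge1$ which is
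$\delta$-hyperbolic, where $\delta$ is a positive integer. Then $X$ has an
$\Aut(X)$-invariant, globally $(k,R)$-stable family of $R$-cylinders, with
\[
k=27\delta n^2\qquad\text{and}\qquad R=20\delta n.
\]
Consequently, cubulated hyperbolic groups admit globally stable cylinders.
\end{theorem*}

\begin{remark*}
We do not assume that $X$ is locally finite. The metric may be either the
$\ell_1$-metric or the CAT(0) metric, and the endpoints of a cylinder need not be
vertices.
\end{remark*}

In \cite{LS}, the cylinder is what remains of $X$ after removing the halfspaces
that miss $x$ and $y$ and whose hyperplanes cross no long pencil of hyperplanes
separating $x$ from $y$. That condition is sensitive to the endpoints. Controlling
it takes a bound on grids of hyperplanes, an embedding of intervals in
$\mathbb{R}^n$, and repeated extraction of monotone subsequences. We instead
assemble the cylinder from \emph{beads}, one for each pair of far apart halfspaces
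$a\ni x$ and $b\ni y$. A bead depends only on $a$ and $b$, so it survives the
replacement of $y$ by $z$ unless $z\notin b$. Only boundedly many such $b$ are
relevant, and the beads that involve a given $b$ fit in one ball.

Two ideas are borrowed. That few of the hyperplanes separating $y$ from $z$ can
reach far back towards $x$ is already behind the proof of
\cite[Proposition~5]{LS}. Collections of well separated halfspaces which cancel
around a triangle, up to a bounded error, are the basis of the median cocycle of
Chatterji, Fern\'os and Iozzi \cite{CFI}, and beads are coarse versions of the
bridges between hyperplanes used there and in \cite{BC}.

\paragraph{Preliminaries on triangles and halfspaces.}
We take $\delta$-hyperbolic to mean that geodesic triangles are
\emph{$\delta$-thin}: points of $[x,y]$ and $[x,z]$ at the same distance
$t\le(y.z)_x$ from $x$ are within $\delta$ of each other
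\cite[III.H.1]{BH}. Each side of a geodesic triangle then lies in the
$\delta$-neighborhood of the other two, and each side of a geodesic quadrilateral
lies in the $2\delta$-neighborhood of the other three.

A hyperplane $\hat h$ cuts $X$ into two components. Their closures $h$ and $h^*$
are its \emph{halfspaces}. For $u,v\in X$, let $\HS(u,v)$ be the finite set of
halfspaces that contain $v$ but not $u$. We use the following standard facts,
valid in both metrics; see \cite{S95,S14} for background.
\begin{itemize}
\item[(a)] Halfspaces and their complements are convex, that is, they contain
every geodesic between two of their points.
\item[(b)] At most $n$ hyperplanes can pairwise intersect, and disjoint
hyperplanes are at distance at least $1$.
\item[(c)] $d(u,v)\le|\HS(u,v)|+2n$. (Cubes have diameter at most $n$, and the
distance between two cubes is at most the number of hyperplanes separating them.)
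\end{itemize}

The only combinatorics we need is the usual pigeonhole argument for chains
\cite{M}.

\begin{lemma}\label{lem:pigeonhole}
Let $j$ be a positive integer. If $\calF\subseteq\HS(u,v)$ has more than $jn$
elements, then $d(h^*,b)\ge j$ for some $h,b\in\calF$.
\end{lemma}

\begin{proof}
Two members of $\calF$ both contain $v$ and both miss $u$, so they are nested
unless their hyperplanes intersect. Label each $h\in\calF$ by the largest size of
a chain in $\calF$ with smallest member $h$. Distinct halfspaces with the same
label are not nested, so by (b) no label is used more than $n$ times. Some label
therefore exceeds $j$, which gives a chain $h_0\supsetneq\dots\supsetneq h_j$ in
$\calF$. A path from $h_0^*$ to $h_j$ meets the $j+1$ disjoint hyperplanes
$\hat h_0,\dots,\hat h_j$, so its length is at least $j$ by (b).
\end{proof}

\paragraph{Cylinders from pairs of halfspaces.}
Set $r=9\delta n$, so that $2r+2\delta\le R$. Call a pair of halfspaces $(a,b)$
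\emph{far} if $d(a,b)\ge6\delta$, and define its \emph{bead} to be
\[
\beta(a,b)=N_r(a)\cap N_r(b).
\]
Our cylinders are
\[
C(x,y)=\bigl(B(x,r)\cap B(y,r)\bigr)\ \cup
\bigcup_{\substack{(a,b)\text{ far}\\ x\in a,\ y\in b}}\beta(a,b).
\]
The first term is there only to take care of nearby $x$ and $y$.

We first locate the beads. Note that the condition on the point $p$ below does not
involve $a$.

\begin{lemma}\label{lem:bead}
Let $(a,b)$ be far, with $x\in a$ and $y\in b$. Every geodesic $[x,y]$ contains a
point $p$ with $d(p,b)=3\delta$, and $\beta(a,b)\subseteq B(p,R)$ for every such
$p$.
\end{lemma}

\begin{proof}
The point $p$ exists by continuity, since $d(x,b)\ge6\delta$ and $d(y,b)=0$. As
$(a,b)$ is far, also $d(p,a)\ge3\delta$. Given $w\in\beta(a,b)$, choose $u\in a$
and $v\in b$ within $r$ of $w$. The point $p$ is within $2\delta$ of some
$q\in[x,u]\cup[u,v]\cup[v,y]$. By convexity $[x,u]\subseteq a$ and
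$[v,y]\subseteq b$, so $q\in[u,v]$. Since $d(u,v)\le2r$, the point $q$ is within
$r$ of $u$ or of $v$. Hence $d(p,w)\le2\delta+2r\le R$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Every geodesic $[x,y]$ satisfies $[x,y]\subseteq C(x,y)\subseteq N_R([x,y])$.
\end{lemma}

\begin{proof}
The second inclusion follows from Lemma~\ref{lem:bead}. The first is clear if
$d(x,y)\le r$. Otherwise, any $w\in[x,y]$ lies on a subsegment $[u,v]$ of length
$r$, with $u$ between $x$ and $v$. By (c), $|\HS(u,v)|\ge r-2n>6\delta n$, so
Lemma~\ref{lem:pigeonhole} gives $h,b\in\HS(u,v)$ such that $(h^*,b)$ is far. By
(a), $x\notin h$ and $y\in b$, so $\beta(h^*,b)\subseteq C(x,y)$. This bead
contains $w$, because $u\in h^*$ and $v\in b$.
\end{proof}

It remains to count the halfspaces whose beads may be lost when $y$ is replaced by
$z$.

\begin{proposition}\label{prop:count}
Let $x,y,z\in X$ and $\rho=(y.z)_x$. Let $\calF$ be the set of halfspaces that
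contain $y$, contain neither $x$ nor $z$, and meet $B(x,\rho+r)$. Then
$|\calF|\le13\delta n^2$.
\end{proposition}

\begin{proof}
Take $m\in[x,z]$ and $m'\in[x,y]$ at distance $\rho$ from $x$, so that
$d(m,m')\le\delta$. By (a), no member of $\calF$ contains $m$. Thus
$\calF\subseteq\HS(m,y)$.

Let $b\in\calF$ and pick $v\in b$ with $d(x,v)\le\rho+r$. The point $m'$ is within
$\delta$ of some $q\in[x,v]\cup[v,y]$. If $q\in[v,y]$, then $q\in b$. If
$q\in[x,v]$, then $d(x,q)\ge\rho-\delta$, and so $d(q,v)\le r+\delta$. In both
cases $d(m,b)\le r+3\delta$.

For all $h,b\in\calF$ we have $m\in h^*$, and therefore $d(h^*,b)<r+4\delta$. By
Lemma~\ref{lem:pigeonhole}, $|\calF|\le(r+4\delta)n\le13\delta n^2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
The sets $C(x,y)$ are $R$-cylinders by Lemma~\ref{lem:cylinder}. Their definition
is symmetric in $x,y$ and invariant under $\Aut(X)$.

Fix $x,y,z$ and a geodesic $[x,y]$, and let $\rho$ and $\calF$ be as in
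Proposition~\ref{prop:count}. For each $b\in\calF$ choose a point $p_b\in[x,y]$
with $d(p_b,b)=3\delta$, if there is one. Suppose that $w\in B(x,\rho)$ lies in
$C(x,y)$ but not in $C(x,z)$, and that $w\notin B(x,R)$. Then $w\in\beta(a,b)$ for
a far pair with $x\in a$ and $y\in b$. Now $x\notin b$, since $a$ and $b$ are
disjoint; $z\notin b$, since otherwise $\beta(a,b)\subseteq C(x,z)$; and $b$ meets
$B(w,r)\subseteq B(x,\rho+r)$. Hence $b\in\calF$. By Lemma~\ref{lem:bead}, the
point $p_b$ is defined and $w\in B(p_b,R)$.

So $(C(x,y)\setminus C(x,z))\cap B(x,\rho)$ is covered by $B(x,R)$ and at most
$13\delta n^2$ further balls of radius $R$. The same holds with $y$ and $z$
exchanged, and in total we have used at most $1+26\delta n^2\le k$ balls.

Finally, let a hyperbolic group act properly and cocompactly on a CAT(0) cube
complex $X$. Then $X$ is finite dimensional, and it is hyperbolic by the
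\v{S}varc--Milnor lemma. Either $X$ is a point and there is nothing to prove, or
the cylinders above are as required.
\end{proof}

\end{document}
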